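\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bH}{\widehat{\mathbf H}}
\newcommand{\bW}{\widehat{\mathbf W}}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Formal triviality of deformed $\W$-algebras\\[3pt]
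and $\phi$-coordinated modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the $h$-adic vertex algebra that underlies the deformed
$\W$-algebra of Frenkel and Reshetikhin, where $q=e^{h}$ and $t=e^{\beta h}$.
For every simple Lie algebra and every nonzero $\beta$, we prove that one
automorphism of the Heisenberg vertex algebra carries all the deformed screening
operators to multiples of the undeformed ones. The fields commuting with the
deformed screening operators are therefore the vertex operators of the ordinary
principal $\W$-algebra over $\C[[h]]$ on its $\phi$-coordinated Fock modules.
In particular, Feigin--Frenkel duality survives the formal deformation.
We also prove that the restricted modules for the deformed Virasoro algebra and
those for the Virasoro algebra form isomorphic categories.
\end{abstract}

\section{Introduction}

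Shiraishi, Kubo, Awata and Odake found in \cite{SKAO} an algebra which is related
to Macdonald polynomials as the Virasoro algebra is to Jack polynomials. It is
generated by the coefficients of a current $T(z)$ satisfying
\begin{equation}\label{qvir}
f\Big(\frac wz\Big)T(z)T(w)-f\Big(\frac zw\Big)T(w)T(z)
=-(q-q^{-1})(t-t^{-1})\sum_{n\in\Z}\frac{p^{2n}-p^{-2n}}{p-p^{-1}}
\Big(\frac wz\Big)^{n},
\end{equation}
where $p=q/t$ and
$$f(x)=\exp\Big(-\sum_{n\ge1}
\frac{(q^{n}-q^{-n})(t^{n}-t^{-n})}{p^{n}+p^{-n}}\,\frac{x^{n}}{n}\Big).$$
(The parameters of \cite{SKAO} are our $q^2$ and $t^2$.) The construction was
extended to $\mathfrak{sl}_N$ in \cite{AKOS}, \cite{FF2}. For a simple Lie
algebra $\g$, Frenkel and Reshetikhin \cite{FR2} defined the deformed
$\W$-algebra as the commutant of screening operators $S_i^{\pm}$ in a deformed
Heisenberg algebra.

Ordinary $\W$-algebras are vertex algebras, and it is an old problem to find the
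vertex-algebraic structure behind the deformed ones. This problem led to the
deformed chiral algebras of \cite{FR1}, and through them to the quantum vertex
operator algebras of \cite{EK}. For quantum affine algebras the parallel problem
has been solved in terms of $h$-adic quantum vertex algebras and
$\phi$-coordinated modules (see \cite{K}, \cite{JKLT}). For deformed
$\W$-algebras, the results of this kind that we know of are due to Li. They
concern deformed Heisenberg algebras \cite{L4} and the relation (\ref{qvir}) with
$q^{2}=-1$ \cite{L5}.

We solve the problem in the $h$-adic setting, $q=e^{h}$ and $t=e^{\beta h}$, for
all simple $\g$ and all $\beta\neq0$. It turns out that no new quantum vertex
algebra is needed. Let $Q_i^{\pm}$ be the undeformed screening operators and let
$\W$ be the principal $\W$-algebra of $\g$. We construct an operator $U$ on the
Fock spaces, the exponential of the zero mode of a local field, such that
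$$US_i^{\pm}U^{-1}=c_i^{\pm}Q_i^{\pm}\qquad\mbox{for all }i,$$
with invertible scalars $c_i^{\pm}$. The fields commuting with the $S_i^{\pm}$
form an $h$-adic vertex algebra $V_{q,t}(\g)$ with the Fock spaces as
$\phi$-coordinated modules, and conjugation by $U$ gives an isomorphism
$$V_{q,t}(\g)\simeq\W[[h]].$$
This is an analogue of Drinfeld's isomorphism $U_h(\g)\simeq U(\g)[[h]]$
\cite{D}. It implies that $V_{q,t}(\g)$ satisfies Feigin--Frenkel duality,
although, as noted in \cite{FR2}, the duality fails before completion if $\g$ is
not simply laced.

We now describe the proof. Our starting point is the method by which Li, Tan and
Wang \cite{LTW} treated the Clifford-like algebra of Jing and Nie. They replace an
algebra with relations in $z/w$ by a twin with relations in $z-w$, compare the
twin with an undeformed free field algebra through leading terms, and return to
the original algebra by $\phi$-coordinated modules. Since no presentation is
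available for general $\g$, we apply this method to the screening currents. Their
twins are vectors $s_i^{\pm}$ in ordinary Fock modules, whose leading terms are
the usual screening vectors. We then prove two general results about such
deformations. The first says that a deformation can be removed by an automorphism
as soon as the conformal vector lifts to the deformed kernel. The second says that
it can be removed if this is so for every pair of simple roots. The proof of the
latter comes down to a Cousin problem on the Cartan subalgebra. For a pair of
simple roots, a known current with at most seven terms supplies the required lift.

The closest earlier results are as follows. Frenkel and Reshetikhin identify the
limit $q\to1$ of their algebra with $\W$ by observing that
$S_i^{\pm}\to Q_i^{\pm}$ (\cite{FR2}, Section 4.1). That observation gives one
inclusion, and the other requires a supply of fields. Fields were constructed in
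\cite{FR2}, \cite{BP} and \cite{As} in many cases, which do not include $E_8$, and
gauge theory provides formulas for them \cite{KP}. In type $A$, the
$\mathfrak{gl}_N$ versions of the two algebras come from the quantum toroidal
algebra and the affine Yangian of $\mathfrak{gl}_1$, and Tsymbaliuk \cite{T},
following \cite{GTL}, related these two associative algebras by a homomorphism.
Rational degenerations of the type $A$ currents appear in \cite{HY}, and
Sevostyanov \cite{Se} defined formal deformations of $\W$-algebras by
Drinfeld--Sokolov reduction. To our knowledge, the isomorphism of vertex algebras
and the conjugacy of the screening operators are new even for $\mathfrak{sl}_2$.
The order-by-order normalization below is modeled on Poincar\'e's, and resembles
the trivialization of dispersive Poisson brackets by Miura transformations
\cite{Ge}. Reduction to Levi subalgebras of small rank is also a familiar device
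(see \cite{BFN} for $\W$-algebras).

All our results are formal in $h$, and we make no claim about convergence. The
commutant is taken in the $h$-adic completion of the space of fields, so it
contains the finite sums considered in \cite{FR2}. We show that these finite sums
generate it whenever fundamental fields of the form proposed in \cite{FR2}, with
coefficients regular at $h=0$, are available, as they are in type $A$. We do not
address that point in the remaining cases, and the main theorem does not depend
on it.

Section 2 collects the background. Section 3 contains the two general results on
deformed screening vectors. In Section 4 we construct $V_{q,t}(\g)$, prove the
main theorem, and treat the modules for the relation (\ref{qvir}).

\section{Preliminaries}

Here we fix notation and state what we need about $\phi$-coordinated modules and
principal $\W$-algebras.

Let $\beta$ be an indeterminate and let $R=\C[\beta,\beta^{-1}]$. Vertex algebras
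are taken over $R$, so that they can be specialized at any
$\beta\in\C^{\times}$. We write $Y(v,x)=\sum_n v_nx^{-n-1}$, and $\D$ denotes the
translation operator. Each $u_0$ is a derivation, $(\D u)_0=0$, and skew symmetry
gives
\begin{equation}\label{skew}
u_0v=\sum_{j\ge0}\frac{(-1)^{j+1}}{j!}\,\D^{j}(v_ju).
\end{equation}
The next notion, with $\phi(z,x)=ze^{x}$, comes from \cite{L2}.

\begin{definition}\label{dphi}
A {\em $\phi$-coordinated module} for a vertex algebra $V$ is an $R$-module $M$
with a linear map $Y^{\phi}(\cdot,z):V\to\mathrm{Hom}(M,M((z)))$ such that
$Y^{\phi}({\bf 1},z)=1$ and, for $u,v\in V$ and large $k$, the series
$(z_1-z)^{k}Y^{\phi}(u,z_1)Y^{\phi}(v,z)$ lies in
$\mathrm{Hom}(M,M((z_1,z)))$ and its value at $z_1=ze^{x}$ is
$(ze^{x}-z)^{k}Y^{\phi}(Y(u,x)v,z)$.
\end{definition}

Let $o(u)$ be the constant term of $Y^{\phi}(u,z)$. The derivative and commutator
formulas of \cite{L2} give
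\begin{equation}\label{phicomm}
Y^{\phi}(\D v,z)=z\partial_zY^{\phi}(v,z),\qquad
[o(u),Y^{\phi}(v,z)]=Y^{\phi}(u_0v,z).
\end{equation}
We use Zhu's change of variables in the following form (see \cite{Z}, \cite{L3}).

\begin{thm}\label{tzhu}
Let $V$ be a conformal vertex algebra with weights in $\N$. Define
$k_1=\frac12,k_2,\dots$ by $\exp(\sum_{n\ge1}k_nx^{n+1}\partial_x)x=e^{x}-1$, and
let $Z=\exp(\sum_{n\ge1}k_nL(n))$. Then
$$Y^{\phi}(v,z)=Y_M(z^{L(0)}Zv,z)$$
defines a bijection from the $V$-module structures $Y_M$ on $M$ to the
$\phi$-coordinated ones.
\end{thm}

All our $h$-adic vertex algebras (see \cite{L1}) are closed subalgebras of some
$V[[h]]$. Their modules and $\phi$-coordinated modules are spaces $M_0[[h]]$ on
which the axioms hold modulo every power of $h$.

Let $\g$ be a simple Lie algebra of rank $\ell$, with Cartan matrix
$(C_{ij})_{i,j\in I}$, root system $\Phi$, simple roots $\alpha_i$ and
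fundamental weights $\varpi_i$. Let $\h$ be the complex span of $\Phi$, with the
symmetric form $(\alpha_i,\alpha_j)=r_iC_{ij}$, where the $r_i$ are coprime
positive integers. Put $r^{\vee}=\max r_i$ and
$\<\cdot,\cdot\>=\beta(\cdot,\cdot)$. The Weyl group is $G$, with simple
reflections $g_i$. For $J\subset I$ we have the subgroup $G_J$ and the subsystem
$\Phi_J$. In subscripts we write $i$ for $\{i\}$.

Let $\pi$ be the Heisenberg vertex algebra with
$[\lambda_m,\mu_n]=m\<\lambda,\mu\>\delta_{m+n,0}$ for $\lambda,\mu\in\h$. For
$\gamma\in R\otimes\h$, let $\pi_\gamma$ be the Fock module with highest weight
vector $e^{\gamma}$, on which $\lambda_0=\<\lambda,\gamma\>$. We identify
$$\pi=R\otimes\cO,\qquad\cO=S(\C[\D]\otimes\h),\qquad\pi_\gamma=\pi e^{\gamma},$$
so that $(\D^{n}\lambda)_{-1}$ is multiplication by $\D^{n}\lambda$. The
{\em degree} of a vector is its degree as a polynomial, and its {\em symbol} is
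its component of top degree. The symbol of $u_{-1}v$ is the product of the symbols
of $u$ and $v$.

For $J\subset I$ let $J^{\pm}=J\times\{+,-\}$. For $a=(i,\pm)\in I^{\pm}$ put
$$\eta_{(i,+)}=r_i,\qquad\eta_{(i,-)}=-\beta,\qquad\gamma_a=-\alpha_i/\eta_a.$$
Define $\varrho$ by $\<\varrho,\alpha_i\>=r_i-\beta$, and let $\omega$ be the sum
of $\D\varrho$ and the usual quadratic conformal vector of $\pi$. Then $\omega$ is
a conformal vector for which every $e^{\gamma_a}$ is primary of weight $1$.
We form the square-zero extension
\begin{equation}\label{ext}
V=\pi\oplus\bigoplus_{a\in I^{\pm}}\pi_{\gamma_a}.
\end{equation}
In this vertex algebra, a vector of $\pi_{\gamma_a}$ acts on $\pi$ by skew
symmetry and on the other summands by zero. In particular, on $\pi$ we have
$$Y(e^{\gamma},z)=e^{\gamma}z^{\gamma_0}
\no{\exp\Big(-\sum_{n\ne0}\frac{\gamma_n}{n}z^{-n}\Big)}
\qquad\mbox{for }\gamma=\gamma_a.$$
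The weight spaces $V_{(n)}$, $n\in\N$, are free of finite rank, and
$V_{(0)}=R{\bf 1}$. The screening operators $Q_a=(e^{\gamma_a})_0$ annihilate
$\omega$, so they commute with all $L(n)$. Let
$$\W_J=\{v\in\pi\mid Q_av=0\mbox{ for }a\in J^{\pm}\},\qquad\W=\W_I.$$

Write $\cP=S(\h)\subset\cO$, and let $\cO_J$ be the $\D$-stable subalgebra of
$\cO$ generated by $\cP^{G_J}$. If $P_1,\dots,P_\ell$ are homogeneous free
generators of $\cP^{G_J}$, then $\cO_J$ is the polynomial algebra on the
$\D^{n}P_k$. The following is Feigin and Frenkel's free field realization,
applied to a Levi subalgebra (see \cite{FF1} and \cite{FB}, Chapter 15; see
\cite{ACL} for the version with variable level).

\begin{thm}\label{tff}
The vertex algebra $\W_J$ is freely generated over $R$ by vectors of weights
$\deg P_1,\dots,\deg P_\ell$ with symbols $P_1,\dots,P_\ell$. Consequently, the
symbols of the elements of $\W_J$ are exactly the elements of $R\otimes\cO_J$
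that are homogeneous in degree. The specialization of $\W$ at
$\beta\in\C^{\times}$ is the universal principal $\W$-algebra of $\g$ of level
$\beta/r^{\vee}-h^{\vee}$, where $h^{\vee}$ is the dual Coxeter number.
\end{thm}

\section{Deformations of the screening vectors}

This section deals with arbitrary deformations of the vectors $e^{\gamma_a}$. We
give a criterion for triviality in terms of the conformal vector, and then we
reduce the question to rank two.

For $u\in h\pi[[h]]$, the operator $\exp(u_0)$ is an automorphism of $V[[h]]$
which preserves each summand in (\ref{ext}). We call it {\em inner}. As
$[u_0,v_0]=(u_0v)_0$, the Campbell--Hausdorff formula shows that the inner
automorphisms form a group, and that an infinite product of them is inner if the
exponents $u$ tend to zero $h$-adically.

Fix vectors $s_a\in e^{\gamma_a}+h\pi_{\gamma_a}[[h]]$ for $a\in I^{\pm}$, and
put
$$K_J=\{v\in\pi[[h]]\mid(s_a)_0v=0\mbox{ for }a\in J^{\pm}\}.$$
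This is a closed vertex subalgebra with $K_J\cap h\pi[[h]]=hK_J$, and its
reduction modulo $h$ is contained in $\W_J$.

\begin{definition}
The family $(s_a)$ is {\em trivial on $J$} if there are an inner automorphism
$\Theta$ and scalars $c_a\in1+hR[[h]]$ such that
$$\Theta s_a\in c_ae^{\gamma_a}+\D\pi_{\gamma_a}[[h]]
\qquad\mbox{for all }a\in J^{\pm}.$$
\end{definition}

In that case $\Theta(s_a)_0\Theta^{-1}=c_aQ_a$, and therefore
\begin{equation}\label{conj}
\Theta K_J=\W_J[[h]].
\end{equation}
We shall need a standard fact about $\mathfrak{sl}_2$-modules.

\begin{lem}\label{lsl2}
For $n\ge1$, $\D$ is injective on $V_{(n)}$ and
$V_{(n+1)}=(V_{(n+1)}\cap\ker L(1))\oplus\D V_{(n)}$.
\end{lem}

\begin{proof}
It is enough to show that $L(1)\D$ is invertible on $V_{(n)}$, and we may check
this after specializing $\beta$. On $V_{(n)}$ we have $L(1)\D=2n+\D L(1)$. The
nonzero eigenvalues of $\D L(1)$ on $V_{(n)}$ are eigenvalues of $L(1)\D$ on
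$V_{(n-1)}$, and $\D V_{(0)}=0$. By induction, the eigenvalues of $L(1)\D$ on
$V_{(n)}$ are positive integers for $n\ge1$.
\end{proof}

The first result is the following criterion.

\begin{thm}\label{trigid}
The family $(s_a)$ is trivial on $J$ if and only if $K_J$ contains a vector
$\tau$ with $\tau\equiv\omega$ modulo $h$.
\end{thm}

\begin{proof}
If the family is trivial on $J$, take $\tau=\Theta^{-1}\omega$.

Conversely, let $\tau$ be given. The hypothesis is preserved if we multiply
$s_a$ by an element of $1+hR[[h]]$, if we add to it an element of
$h\D\pi_{\gamma_a}[[h]]$, or if we apply one inner automorphism to $\tau$ and to
all $s_a$. Suppose that for some $n\ge1$,
$$s_a\equiv e^{\gamma_a}+h^{n}\sigma_a\pmod{h^{n+1}}
\qquad\mbox{for }a\in J^{\pm}.$$
We remove all the $\sigma_a$ by operations of these three kinds which are the
identity modulo $h^{n}$. The theorem then follows by passing to the limit.

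Let $\tau'$ be the coefficient of $h^{n}$ in $\tau$. The coefficient of $h^{n}$
in $(s_a)_0\tau=0$ is
\begin{equation}\label{first}
Q_a\tau'+(\sigma_a)_0\omega=0.
\end{equation}
Fix $d\ge2$ and let $\sigma_a^{d}$ be the component of $\sigma_a$ of weight $d$.
Since $\omega_0=\D$ and $\omega_1=L(0)$, formula (\ref{skew}) gives
$$(\sigma_a^{d})_0\omega=\D\xi_a,\qquad
\xi_a\equiv(d-1)\sigma_a^{d}\pmod{\D\pi_{\gamma_a}},$$
where $\xi_a$ has weight $d$. By Lemma \ref{lsl2}, the component of $\tau'$ of
weight $d+1$ is $v+\D u^{d}$, where $v,u^{d}\in\pi$ and $L(1)v=0$. Note that
$u^{d}$ does not depend on $a$. The component of weight $d+1$ in (\ref{first})
reads
$$Q_av+\D(Q_au^{d}+\xi_a)=0.$$
Here $L(1)Q_av=0$, so Lemma \ref{lsl2} forces $Q_au^{d}=-\xi_a$. Using
(\ref{skew}) again, we get
\begin{equation}\label{solve}
(u^{d})_0e^{\gamma_a}\equiv-Q_au^{d}\equiv(d-1)\sigma_a^{d}
\pmod{\D\pi_{\gamma_a}}.
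\end{equation}

Now apply $\exp(u_0)$ with $u=-h^{n}\sum_{d\ge2}u^{d}/(d-1)$, a finite sum. By
(\ref{solve}), the new $\sigma_a$ is congruent modulo $\D\pi_{\gamma_a}$ to a
vector of weight $1$, that is, to a multiple of $e^{\gamma_a}$. The first two
operations remove it.
\end{proof}

The reduction to rank two rests on a Chinese remainder theorem for the
subalgebras $\cO_i$. Fix homogeneous free generators $P_1,\dots,P_\ell$ of
$\cP^{G}$, and put
$$\Delta_J=\prod_{\alpha\in\Phi\setminus\Phi_J}\alpha\in\cP^{G_J},\qquad
\Delta=\Delta_{\emptyset}.$$
Let $P_1',\dots,P_\ell'$ be homogeneous free generators of $\cP^{G_J}$. The
Jacobian of the basic invariants of a Weyl group is a nonzero multiple of the
product of the positive roots. Hence the square of
$\det(\partial P_k/\partial P_l')$ is a nonzero multiple of $\Delta_J$. For
$n\ge1$, the element $\D^{n}P_k$ equals
$\sum_l(\partial P_k/\partial P'_l)\D^{n}P_l'$ plus a polynomial in lower
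derivatives of the $P_l'$. Solving these equations recursively, we obtain
\begin{equation}\label{etale}
\cO_J[\Delta_J^{-1}]=\cP^{G_J}[\Delta_J^{-1}]\otimes
\C[\,\D^{n}P_k\mid n\ge1,\ 1\le k\le\ell\,].
\end{equation}

For $J=\emptyset$, this writes each $f\in\cO[\Delta^{-1}]$ uniquely as a
polynomial in the $\D^{n}P_k$, $n\ge1$, whose {\em coefficients} are rational
functions on $\h^{*}$ with poles on the root hyperplanes. The group $G$ acts only
on the coefficients. We say that $f$ is {\em regular along} $\alpha$ if none of
its coefficients has a pole on the hyperplane $\alpha=0$. For $J=\{i\}$, formula
(\ref{etale}) says that
\begin{equation}\label{crit}
f\in\cO_i[\Delta_i^{-1}]\quad\Longleftrightarrow\quad
g_if=f\mbox{ and $f$ is regular along }\alpha_i.
\end{equation}

\begin{lem}\label{lint}
We have $\cO\cap\cO_i[\Delta_i^{-1}]=\cO_i$ for $i\in I$, and
$\bigcap_{i\in J}\cO_i=\cO_J$ for nonempty $J\subset I$.
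\end{lem}

\begin{proof}
The discussion above applies equally with any $G_J$ in place of $G$. Applying it
to $G_i$, we see that every $g_i$-invariant element of $\cO$ lies in
$\cO_i[\alpha_i^{-2}]$. As $\alpha_i^{2}$ and $\Delta_i$ are coprime in the
polynomial algebra $\cO_i$, the first assertion follows.

For the second, replace $G$ by $G_J$, so that $J=I$. An element of
$\bigcap_i\cO_i$ is $G$-invariant and regular along the simple roots, hence along
all roots. Its coefficients therefore lie in $\cP^{G}$, and it belongs to
$\cO_I$. The opposite inclusion is clear.
\end{proof}

Call $J\subset I$ {\em small} if it has one or two elements.

\begin{lem}\label{lcrt}
Let $f_J\in\cO$ be given for all small $J$, with $f_J-f_i\in\cO_i$ whenever
$i\in J$. Then there is $f\in\cO$ such that $f-f_J\in\cO_J$ for all small $J$.
\end{lem}

\begin{proof}
Consider the affine involutions $v\mapsto f_i+g_i(v-f_i)$ of $\cO$. Those with
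$i\in J$ fix $f_J$. So the involutions satisfy the Coxeter relations and define
an affine action of $G$, which has a fixed point by averaging. After subtracting
this point from every $f_J$, we may assume that $f_J$ is $G_J$-invariant.

We claim that
\begin{equation}\label{groupoid}
g\in G,\quad g\alpha_i=\alpha_j\quad\Longrightarrow\quad gf_i-f_j\in\cO_j.
\end{equation}
Note that $g\cO_i=\cO_j$ here. If $g\in G_J$ with $J$ small and $i\in J$, then
$j\in J$ and $gf_i\equiv gf_J=f_J\equiv f_j$ modulo $\cO_j$. For a general
$g\ne1$, choose $k$ with $g\alpha_k<0$ and let $J=\{i,k\}$. Write $g=g'g''$,
where $g''\in G_J$ and $g'$ has minimal length in $gG_J$. Then $g'$ is shorter
than $g$, and $g'\alpha_i$ and $g'\alpha_k$ are positive. Since $g'$ maps the
root $g''\alpha_i\in\Phi_J$ to a simple root, $g''\alpha_i$ is $\alpha_i$ or
$\alpha_k$. Thus (\ref{groupoid}) follows by induction on the length.

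For a root $\alpha=g\alpha_i$, put $f_\alpha=gf_i$. By (\ref{groupoid}) and
(\ref{crit}), the class of $f_\alpha$ modulo elements regular along $\alpha$ is
independent of $g$ and $i$. It is the same for $\alpha$ and $-\alpha$, as
$g_if_i=f_i$. We look for an element with these polar parts.

Let $\Omega\subset\h^{*}$ be the open set of points $x$ such that the roots
vanishing at $x$ span a space of dimension at most $2$. For $x\in\Omega$, these
roots form a set $g\Phi_J$ with $|J|\le2$. Put $f_x=gf_J$, where
$f_\emptyset=0$, and let $\Omega_x\subset\Omega$ be the complement of the root
hyperplanes not containing $x$. Every root of $\Phi_J$ is $G_J$-conjugate to some
$\alpha_i$ with $i\in J$, and $f_J$ is $G_J$-invariant. Hence $f_x-f_\alpha$ is
regular along $\alpha$ for every root $\alpha$ vanishing at $x$. It follows that
the coefficients of $f_x-f_y$ are regular functions on $\Omega_x\cap\Omega_y$.

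We have obtained finitely many \v{C}ech $1$-cocycles of the structure sheaf of
$\Omega$, one for each coefficient. They are coboundaries, because the complement
of $\Omega$ in the affine space $\h^{*}$ has codimension at least $3$ or is empty.
So there is $f\in\cO[\Delta^{-1}]$ such that $f-f_\alpha$ is regular along
$\alpha$ for all $\alpha\in\Phi$. By averaging we make $f$ invariant under $G$.

By (\ref{crit}), $f-f_i\in\cO_i[\Delta_i^{-1}]$. In particular $\alpha_i$ does
not occur in the reduced denominator of $f$, regarded as a fraction over $\cO$.
By invariance no root does, so $f\in\cO$. Lemma \ref{lint} now gives
$f-f_i\in\cO_i$ for all $i$, and then $f-f_J\in\bigcap_{i\in J}\cO_i=\cO_J$.
\end{proof}

The same statement holds in the Heisenberg vertex algebra.

\begin{prop}\label{pcrt}
Let $v_J\in\pi$ be given for all small $J$, with $v_J-v_i\in\W_i$ whenever
$i\in J$. Then there is $v\in\pi$ such that $v-v_J\in\W_J$ for all small $J$.
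\end{prop}

\begin{proof}
If all $v_J$ vanish, take $v=0$. Otherwise let $d$ be the largest of their
degrees, and let $f_J$ be the component of $v_J$ of degree $d$. By Theorem
\ref{tff}, $f_J-f_i\in R\otimes\cO_i$ for $i\in J$. Apply Lemma \ref{lcrt} to
the coefficient of each power of $\beta$. As the $\cO_J$ are graded by degree, we
get $f\in\pi$, homogeneous of degree $d$, with $f-f_J\in R\otimes\cO_J$. By
Theorem \ref{tff} there is $w_J\in\W_J$ with symbol $f-f_J$ (we take $w_J=0$ if
$f=f_J$). The vectors $v_J-f+w_J$ satisfy the hypothesis and have degree less
than $d$. By induction there is a solution $v'$ for them, and we take $v=v'+f$.
\end{proof}

We arrive at the second result of this section.

\begin{thm}\label{tlocal}
If the family $(s_a)$ is trivial on every small $J$, then it is trivial on $I$.
\end{thm}

\begin{proof}
By (\ref{conj}), reduction modulo $h$ maps $K_J$ onto $\W_J$ for small $J$. We
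construct $\tau^{1}=\omega,\tau^{2},\dots$ in $\pi[[h]]$ such that
$\tau^{n+1}\equiv\tau^{n}$ modulo $h^{n}$ and
$$\tau^{n}\in K_J+h^{n}\pi[[h]]\qquad\mbox{for all small }J.$$
Given $\tau^{n}$, choose $k_J\in K_J$ and $v_J\in\pi$ with
$k_J\equiv\tau^{n}+h^{n}v_J$ modulo $h^{n+1}$. For $i\in J$ we have
$h^{-n}(k_J-k_i)\in K_i$, so $v_J-v_i\in\W_i$. Let $v$ be as in Proposition
\ref{pcrt}, and lift $v-v_J\in\W_J$ to $k_J'\in K_J$. Then
$\tau^{n+1}=\tau^{n}+h^{n}v$ is congruent to $k_J+h^{n}k_J'$ modulo $h^{n+1}$,
as required.

The limit of the $\tau^{n}$ is congruent to $\omega$ and lies in
$\bigcap_iK_i=K_I$. Theorem \ref{trigid} finishes the proof.
\end{proof}

\section{Deformed $\W$-algebras and the vertex algebra $V_{q,t}(\g)$}

We now realize the deformed screening currents as $\phi$-coordinated vertex
operators and check the criterion of Section 3 in rank at most two. This gives
the main theorem. We close with its consequences for generators and modules.

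Let $q=e^{h}$, $t=e^{\beta h}$ and $[n]_q=(q^{n}-q^{-n})/(q-q^{-1})$. Following
\cite{FR2}, put
$$C_{ii}(q,t)=q^{r_i}t^{-1}+q^{-r_i}t,\qquad
C_{ij}(q,t)=[C_{ij}]_q\quad(i\ne j),\qquad B_{ij}(q,t)=[r_i]_qC_{ij}(q,t).$$
The matrix $B(q,t)$ is symmetric. The deformed Heisenberg algebra has generators
$a_i[n]$, with $a_i[0]$ central and
\begin{equation}\label{heis}
[a_i[n],a_j[m]]=\frac1n(q^{n}-q^{-n})(t^{n}-t^{-n})B_{ij}(q^{n},t^{n})
\delta_{n+m,0}\qquad(n\neq0).
\end{equation}
Taking a formal square root, we define a self-adjoint series
$\Gamma(x)\in1+x^{2}\,\mathrm{End}(\h)\otimes R[[x^{2}]]$ by
$$(\Gamma(x)^{2}\alpha_i,\alpha_j)=
\frac{\sinh x\,\sinh\beta x}{\beta x^{2}}\,B_{ij}(e^{x},e^{\beta x}).$$
Then $a_i[n]=2h\,(\Gamma(hn)\alpha_i)_n$ for $n\ne0$ and $a_i[0]=(\alpha_i)_0$
satisfy (\ref{heis}). In this way the Fock modules of \cite{FR2} become the
spaces $\pi_\gamma[[h]]$.

Define $y_i[n]$ by $a_j[n]=\sum_iC_{ij}(q^{n},t^{n})y_i[n]$. The currents of
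\cite{FR2} are
\begin{align*}
Y_i(z)&=q^{2(y_i[0]-\<\varrho,\varpi_i\>)}
\no{\exp\Big(\sum_{n\ne0}y_i[n]z^{-n}\Big)},\\
A_i(z)&=q^{2(a_i[0]-\<\varrho,\alpha_i\>)}
\no{\exp\Big(\sum_{n\ne0}a_i[n]z^{-n}\Big)},\\
S_a(z)&=e^{\gamma_a}z^{(\gamma_a)_0}
\no{\exp\Big(\sum_{n\ne0}\frac{a_i[n]}{2\sinh(\eta_ahn)}z^{-n}\Big)}
\qquad(a=(i,\pm)).
\end{align*}
The deformed screening operators are
$S_a=S_i^{\pm}=\mathrm{Res}_zS_a(z):\pi[[h]]\to\pi_{\gamma_a}[[h]]$. Normal
ordering of free fields always refers to the oscillators.

\begin{definition}
Let $\bH$ be the $h$-adic completion of the $R[[h]]$-span of the normally ordered
monomials in the fields $(z\partial_z)^{n}(Y_i(z)-1)/h$, where $i\in I$ and
$n\ge0$. The {\em $h$-adic deformed $\W$-algebra} $\bW_{q,t}(\g)$ consists of the
fields in $\bH$ that commute with all $S_a$.
\end{definition}

Regard $V$ and the Fock modules as $\phi$-coordinated modules by Theorem
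\ref{tzhu}. For $\lambda\in\h$ we have $L(1)\lambda=-2\<\varrho,\lambda\>{\bf 1}$,
so that
$$\lambda[z]:=Y^{\phi}(\lambda,z)=\sum_{n\in\Z}\lambda_nz^{-n}
-\<\varrho,\lambda\>.$$
Since $C(e^{x},e^{\beta x})$ is even and invertible over $R[[x]]$, we can write
\begin{equation}\label{logY}
Y_i(z)=\no{\exp(2h\,b_i(z))},\qquad
b_i(z)=\varpi_i[z]+\sum_{k\ge1}(hz\partial_z)^{2k}\varpi_{i,k}[z],
\end{equation}
with $\varpi_{i,k}\in R\otimes\h$. Thus $\bH$ is also the completed span of the
normally ordered monomials in the fields $(z\partial_z)^{n}\lambda[z]$. It
contains all normally ordered products of $z\partial_z$-derivatives of the
$Y_i(zq^{k}t^{l})^{\pm1}$, which are the fields used in \cite{FR2}.

Next we define the twins of the screening currents. Expand
$$\frac{\eta_ax}{\sinh(\eta_ax)}\,\Gamma(x)\gamma_a
=\gamma_a+\sum_{k\ge1}\gamma_{a,k}\,x^{2k},$$
and let, for the rest of the paper,
\begin{equation}\label{twin}
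s_a=\exp\Big(\sum_{k\ge1}h^{2k}\,\D^{2k-1}\gamma_{a,k}\Big)e^{\gamma_a}
\in\pi_{\gamma_a}[[h]],\qquad V_{q,t}(\g)=K_I.
\end{equation}

\begin{lem}\label{lwick}
The map $v\mapsto Y^{\phi}(v,z)$ is injective on $V[[h]]$ and maps $\pi[[h]]$
onto $\bH$. It sends a monomial in the $\D^{n}\lambda$ to the corresponding
normally ordered monomial in the $(z\partial_z)^{n}\lambda[z]$, plus monomials
of lower degree and lower weight. Moreover, on $\pi[[h]]$ we have
$Y^{\phi}(s_a,z)=\kappa_azS_a(z)$ with $\kappa_a\in1+hR[[h]]$.
\end{lem}

\begin{proof}
Injectivity follows from $Y^{\phi}(v,z){\bf 1}=e^{z\D}z^{L(0)}Zv$.

Let $b$ be a linear combination of the $\D^{n}\lambda$. By Definition \ref{dphi},
$Y^{\phi}(bv,z)$ is the constant term in $x$ of
$Y^{\phi}(b,ze^{x})Y^{\phi}(v,z)$, where the pole is cleared before substituting.
By Wick's theorem, this is $\no{Y^{\phi}(b,z)Y^{\phi}(v,z)}$ plus contractions.
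Each contraction is a rational function of $e^{x}$, so it contributes a scalar
independent of $z$. It either deletes a linear factor of $Y^{\phi}(v,z)$ or
multiplies an exponential factor by that scalar. The assertions about $\pi[[h]]$
follow by induction on the degree.

Now let $b$ be the exponent in (\ref{twin}), and put
$$F(\epsilon)=Y^{\phi}(e^{\epsilon b}e^{\gamma_a},z),\qquad
N(\epsilon)=\no{\exp(\epsilon Y^{\phi}(b,z))\,zY(e^{\gamma_a},z)}.$$
As $e^{\gamma_a}$ is primary of weight $1$, we have $F(0)=N(0)$. The operation
just described sends $F(\epsilon)$ to $F'(\epsilon)$. It sends $N(\epsilon)$ to
$N'(\epsilon)+(m_0+m_1\epsilon)N(\epsilon)$ for some $m_0,m_1\in hR[[h]]$. Hence
$F(1)=e^{m_0+m_1/2}N(1)$. By (\ref{phicomm}), the coefficient of $z^{-n}$,
$n\ne0$, in the exponent of $N(1)$ is
$$-\frac1n\,\frac{\eta_ahn}{\sinh(\eta_ahn)}\,(\Gamma(hn)\gamma_a)_n
=\frac{a_i[n]}{2\sinh(\eta_ahn)}.$$
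So $N(1)=zS_a(z)$.
\end{proof}

\begin{prop}\label{ptwin}
For $J\subset I$, the map $Y^{\phi}(\cdot,z)$ is a bijection from $K_J$ to the
set of fields in $\bH$ that commute with $S_a$ for all $a\in J^{\pm}$. In
particular, it identifies $V_{q,t}(\g)$ with $\bW_{q,t}(\g)$.
\end{prop}

\begin{proof}
By Lemma \ref{lwick}, $o(s_a)=\kappa_aS_a$. So (\ref{phicomm}) gives
$\kappa_a[S_a,Y^{\phi}(v,z)]=Y^{\phi}((s_a)_0v,z)$, and this vanishes exactly
when $(s_a)_0v=0$.
\end{proof}

We recall two rank one identities from \cite{FR2} (Section 5) and \cite{BP}
(Section 3). The field
\begin{equation}\label{two}
\no{Y_i(z)\big(1+A_i(zq^{-r_i}t)^{-1}\big)}
\end{equation}
commutes with $S_i^{\pm}$. If $r_i=1$, so does
\begin{equation}\label{three}
\no{Y_i(z)Y_i(zq^{-2})\big(1+\theta A_i(zq^{-3}t)^{-1}
+A_i(zq^{-3}t)^{-1}A_i(zq^{-1}t)^{-1}\big)},
\end{equation}
where
$$\theta=\frac{(q+q^{-1})(qt^{-1}-q^{-1}t)}{q^{2}t^{-1}-q^{-2}t}
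\in(2-\beta)^{-1}R[[h]].$$
For $k\ne i$, all $y_k[n]$ commute with $S_i^{\pm}(z)$. So both statements remain
true after normally ordered multiplication by a monomial in the
$Y_k(zq^{m}t^{n})^{\pm1}$ with $k\neq i$.

\begin{prop}\label{prank2}
The family (\ref{twin}) is trivial on every small $J$.
\end{prop}

\begin{proof}
Let $\bar K\subset\W_J$ be the reduction of $K_J$ modulo $h$. By Theorem
\ref{trigid}, we must show that $\omega\in\bar K$. Let $\h^{\perp}$ be the span
of the $\varpi_k$ with $k\notin J$. For such $k$, the field $b_k(z)$ commutes
with $S_a$ for $a\in J^{\pm}$. Hence $\bar K$ contains the vertex subalgebra
$\pi^{\perp}$ generated by $\h^{\perp}$.

Let $J'$ be a connected component of $J$, either $\{i\}$ or $\{i,j\}$ with
$r_i\le r_j$, and let $r=r_i$. Abbreviate $Y_i(zq^{-m}t^{n})$ to $i_{m,n}$, and
similarly for $j$. According to the type of $J'$, let $T(z)$ be the normally
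ordered sum
\begin{align*}
A_1:\quad&i_{0,0}+i_{2r,2}^{-1},\\
A_2:\quad&i_{0,0}+i_{2r,2}^{-1}\,j_{r,1}+j_{3r,3}^{-1},\\
B_2:\quad&i_{0,0}+i_{2,2}^{-1}\,j_{1,1}+j_{5,3}^{-1}\,i_{4,2}+i_{6,4}^{-1},\\
G_2:\quad&i_{0,0}+i_{2,2}^{-1}\,j_{1,1}+j_{7,3}^{-1}\,i_{4,2}\,i_{6,2}
+\theta\,i_{4,2}\,i_{8,4}^{-1}\\
&\quad+i_{6,4}^{-1}\,i_{8,4}^{-1}\,j_{5,3}
+j_{11,5}^{-1}\,i_{10,4}+i_{12,6}^{-1}-\theta.
\end{align*}
Apart from the constant $-\theta$, these are the first currents of \cite{FR2} and
\cite{BP}. Each monomial after the first is obtained from the preceding one by
multiplying by one shifted $A_i^{-1}$ or $A_j^{-1}$. This rule determines the
factors $Y_k$ with $k\notin J$, which we have not displayed.

The field $T(z)$ commutes with $S_a$ for all $a\in J^{\pm}$. To see this for
$G_2$, number the monomials from $1$ to $7$. They are grouped as $12\,|\,345\,|\,67$
for the node $i$, and as $1\,|\,23\,|\,4\,|\,56\,|\,7$ for the node $j$. Each
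group is of the form (\ref{two}) or (\ref{three}), or is a monomial not involving
the node in question. For $B_2$ the groups are $12\,|\,34$ and
$1\,|\,23\,|\,4$. For $A_2$ they are $12\,|\,3$ and $1\,|\,23$.

In type $G_2$, the monomial $i_{4,2}\,i_{8,4}^{-1}$ equals $1$ at $\beta=2$. So
$\theta(i_{4,2}\,i_{8,4}^{-1}-1)$ has no pole there and belongs to $\bH$. By
(\ref{logY}) it is divisible by $h^{2}$, and its coefficient of $h^{2}$ has degree
at most $1$. Thus $T(z)\in\bH$ in all cases.

Every other monomial of $T(z)$ has the form
$\no{\exp(2h\mu[z]+h^{2}l(z))}$ with $l(z)$ linear in the Heisenberg fields, and
$\mu$ runs once through the orbit $G_{J'}\varpi_i$. Let $n$ be the size of this
orbit and let $\nu\in\h^{\perp}$ be its average. Then
$$T(z)=n+2hn\,\nu[z]+h^{2}\Big(2\sum_\mu\no{\mu[z]^{2}}
+\mbox{terms of degree}\le1\Big)+O(h^{3}).$$
We cancel the first two terms by a constant and a combination of the $hb_k(z)$
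with $k\notin J$, and divide by $h^{2}$. By Lemma \ref{lwick} and Proposition
\ref{ptwin}, $\bar K$ contains a vector with symbol
$$\sum_\mu\mu^{2}=n\nu^{2}+\sum_\mu(\mu-\nu)^{2}.$$
The last sum is a nonzero $G_{J'}$-invariant in the symmetric square of the span
of $\Phi_{J'}$. These sums, for the components $J'$ of $J$, span
$S^{2}(\h)^{G_J}$ together with $S^{2}(\h^{\perp})$. Hence some $v\in\bar K$ has
the same symbol as $\omega$. The difference $\omega-v\in\W_J$ has degree at most
$1$, so it lies in $\pi^{\perp}$ by Theorem \ref{tff}. Therefore
$\omega\in\bar K$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{tmain}
Let $\g$ be any simple Lie algebra. There is $u\in h\pi[[h]]$ such that
$\Theta=\exp(u_0)$ restricts to an isomorphism of $h$-adic vertex algebras
$$\Theta:\ V_{q,t}(\g)\longrightarrow\W[[h]].$$
The operator $U=\exp(o(u))$ acts on every Fock module $\pi_\gamma[[h]]$,
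preserves its grading, and satisfies
$$US_aU^{-1}=c_aQ_a,\qquad UY^{\phi}(v,z)U^{-1}=Y^{\phi}(\Theta v,z)$$
for $a\in I^{\pm}$ and $v\in\pi[[h]]$, where $c_a\in1+hR[[h]]$. In particular,
$$U\,\bW_{q,t}(\g)\,U^{-1}=\{Y^{\phi}(w,z)\mid w\in\W[[h]]\}.$$
\end{thm}

\begin{proof}
By Proposition \ref{prank2} and Theorem \ref{tlocal}, the family (\ref{twin}) is
trivial on $I$. This provides $\Theta=\exp(u_0)$, and (\ref{conj}) gives the
isomorphism. The operator $o(u)$ preserves weights by Theorem \ref{tzhu}.
Exponentiating (\ref{phicomm}) gives
$UY^{\phi}(v,z)U^{-1}=Y^{\phi}(\Theta v,z)$, both on the Fock modules and, for
all $v\in V[[h]]$, on $V[[h]]$. Take $v=s_a$ and pass to constant terms. Since
$o(s_a)=\kappa_aS_a$, $o(e^{\gamma_a})=Q_a$ and $o(\D w)=0$, we obtain the
formula for $US_aU^{-1}$. The last assertion follows from Proposition
\ref{ptwin}.
\end{proof}

The coefficients of $u$ lie in $\C[\beta,\beta^{-1}]$, so the theorem can be
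specialized at every $\beta\in\C^{\times}$, including the rational values. At such
a point $V_{q,t}(\g)$ means the specialization of the algebra over $R$, as is
customary for $\W$.

\begin{cor}\label{cmain}
Let $\g$ be simple and let $\beta\in\C^{\times}$.

{\em (a)} The conformal limit $V_{q,t}(\g)/hV_{q,t}(\g)$ is the whole principal
$\W$-algebra, and $V_{q,t}(\g)$ has a conformal vector of the same central charge.

{\em (b)} The category of $\phi$-coordinated $V_{q,t}(\g)$-modules is isomorphic
to the category of $\W[[h]]$-modules. Under this isomorphism the deformed Fock
module $\pi_\gamma[[h]]$ goes to a module isomorphic to the undeformed one.

{\em (c)} If ${}^{L}\g$ is the Langlands dual of $\g$, then
$V_{q,t}(\g)\simeq V_{t,\,q^{r^{\vee}}}({}^{L}\g)$.
\end{cor}

\begin{proof}
Parts (a) and (b) follow from Theorems \ref{tmain} and \ref{tzhu}. In (c), the
parameters $h$ and $\beta$ for ${}^{L}\g$ are $\beta h$ and $r^{\vee}/\beta$. The
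assignment $\gamma_{(i,\pm)}\mapsto{}^{L}\gamma_{(i,\mp)}$ is an isometry, so it
identifies the two undeformed algebras; this is the duality of \cite{FF1}. Now
apply Theorem \ref{tmain} to both sides.
\end{proof}

\begin{rmk}
The first term of $u$ is easy to compute. Let $\gamma=\gamma_a$, and let
$\partial$ be the derivation of $\cP$ with $\partial\lambda=\<\gamma,\lambda\>$.
For a cubic $P\in\cP$ and for $\lambda\in\h$ we have, modulo $\D\pi_\gamma$,
$$P_0e^{\gamma}\equiv\big(\partial P-\tfrac12\gamma\,\partial^{2}P\big)e^{\gamma},
\qquad(\D\lambda)e^{\gamma}\equiv-\gamma\lambda\,e^{\gamma}.$$
For $\mathfrak{sl}_2$, the vector $\gamma_{a,1}$ is
$\frac16(1-\beta)(1-2\beta)\gamma_a$ for the sign $+$ and
$\frac16(1-\beta)(2-\beta)\gamma_a$ for the sign $-$. Both corrections are
removed by
$$u=\frac{\beta-1}{36\beta}\,h^{2}\alpha_1^{3}+\cdots.$$

The same computation shows that the theorem does not extend to arbitrary quivers.
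Take $\ell=2$ and $r_1=r_2=1$, and let the off-diagonal entries of $C$ and
$C(q,t)$ be $-m$, where $m\ne2$ is a positive integer (compare \cite{KP}). Formula
(\ref{twin}) and Theorem \ref{trigid} still make sense. Let $a=(1,-)$. If the
family is trivial, then (\ref{solve}) and the symmetry of the two nodes give a
symmetric cubic $P$ with $P_0e^{\gamma_a}\equiv(\D\gamma_{a,1})e^{\gamma_a}$.
So $\alpha_1$ divides $\partial P$, which makes $P$ a multiple of
$2(\alpha_1^{3}+\alpha_2^{3})+3m(\alpha_1^{2}\alpha_2+\alpha_1\alpha_2^{2})$.
Computing $(\gamma_{a,1},\alpha_2)/(\gamma_{a,1},\alpha_1)$ from $P$ and from
$\Gamma$, we get
$$-\frac{m(m+\beta)}{2(1+m)(2-\beta)}=-\frac{m(1+\beta)}{4(2-\beta)}.$$
This holds identically in $\beta$ only for $m=1$.
\end{rmk}

Next we compare $V_{q,t}(\g)$ with the algebra generated by the usual currents.
In the following statement $R$ may be replaced by a localization, such as
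$\C(\beta)$, or by a specialization.

\begin{prop}\label{pgen}
Suppose that for each $i\in I$ there is $v^{i}\in V_{q,t}(\g)$ such that
$Y^{\phi}(v^{i},z)-Y_i(z)$ is a finite $R[[h]]$-linear combination of monomials
$$\no{Y_i(z)A_{i_1}(zq^{m_1}t^{n_1})^{-1}\cdots A_{i_k}(zq^{m_k}t^{n_k})^{-1}},
\qquad k\ge1.$$
Let $V'$ be the smallest closed vertex subalgebra of $\pi[[h]]$ that contains the
$v^{i}$ and satisfies $V'\cap h\pi[[h]]=hV'$. Then $V'=V_{q,t}(\g)$.
\end{prop}

For $\mathfrak{sl}_N$, the currents of \cite{AKOS} and \cite{FF2} satisfy the
hypothesis for every $\beta$, with all coefficients equal to $1$.

\begin{proof}
Clearly $V'\subset V_{q,t}(\g)$. Let $\cF\subset\pi[[h]]$ consist of the series
$v=\sum_n h^{n}v^{(n)}$ in which $v^{(n)}$ involves only weights at most $n$. Let
$\chi(v)\in\prod_nR\otimes S^{n}(\h)$ be the sum of the degree $n$ components of
the $v^{(n)}$. The space $\cF$ is closed under $h\D$ and under the product
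$v_{-1}w$. The map $\chi$ is multiplicative and vanishes on $h\cF$ and $h\D\cF$.
By Lemma \ref{lwick}, $v^{i}\in\cF$, and $\chi(v^{i})$ is $e^{2\varpi_i}$ plus a
finite combination of series $e^{2\mu}$ with $\mu<\varpi_i$.

We claim that $\chi(v^{i})$ is $G$-invariant. Give $h$ the weight $-1$. Then each
$s_a$ is homogeneous of weight $1$, so $\omega$ has a homogeneous lift to $K_I$.
With this lift, the proof of Theorem \ref{trigid} produces a homogeneous $u$ of
weight $1$. Then $\Theta$ preserves $\cF$. It also preserves $\chi$, because
$\deg(v_0w)\le\deg v+\deg w-2$ for $v,w\in\pi$. As $\Theta v^{i}\in\W[[h]]$, the
claim follows from Theorem \ref{tff}. Hence the $\chi(v^{i})$ generate the algebra
of $G$-invariant combinations of the $e^{2\mu}$, for $\mu$ in the weight lattice.
This algebra is dense in the algebra of invariant power series.

Let $P_k$ be the basic invariants of $G$, of degrees $d_k$. By induction on $d_k$
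we construct
$$x^{k}=h^{d_k}(\bar x^{k}+O(h))\in V'\cap\cF,$$
where $\bar x^{k}\in\W$ has symbol $P_k$. Choose a polynomial $v$ in the $v^{i}$,
with respect to the product above, such that $\chi(v)$ equals $P_k$ plus terms of
higher degree. Suppose that the lowest term of $v$ is $h^{m}\bar v$ with $m<d_k$.
Then $\bar v\in\W$ has weights at most $m$ and degree less than $m$. By Theorem
\ref{tff}, it is a combination of monomials in the $\D^{j}\bar x^{l}$, with
$d_l<d_k$, that satisfy the same two bounds. Therefore $h^{m}\bar v$ is the lowest
term of a combination of monomials in the $(h\D)^{j}x^{l}$, each of which contains
a derivative or carries an extra factor $h$. Subtracting this combination from $v$
does not change $\chi(v)$. After finitely many such steps we obtain $x^{k}$.

The $\bar x^{k}$ generate $\W$, so $V'$ reduces modulo $h$ onto $\W$. Since $V'$
is closed, it equals $V_{q,t}(\g)$.
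\end{proof}

Finally, let $\g=\mathfrak{sl}_2$ and fix $\beta\in\C^{\times}$. Then $\W$ is the
universal Virasoro vertex algebra of central charge $c=13-6(\beta+\beta^{-1})$.
By a {\em field} on $M=M_0[[h]]$ we mean a series of $\C[[h]]$-linear operators
which maps $M/h^{n}M$ into $(M/h^{n}M)((z))$ for every $n$.

\begin{definition}
A {\em restricted module for the deformed Virasoro algebra} is a space
$M=M_0[[h]]$ with a field $X(z)$ such that $T(z)=2+h^{2}X(z)$ satisfies
(\ref{qvir}). A {\em restricted Virasoro module} is such a space with a field
$L(z)=\sum_n L(n)z^{-n-2}$ satisfying the Virasoro relations.
\end{definition}

The form $2+h^{2}X(z)$ is the one used for the conformal limit in \cite{SKAO}. It
is shown there that (\ref{two}) satisfies (\ref{qvir}) on the Fock modules. Define
$x\in V_{q,t}(\mathfrak{sl}_2)$ by writing (\ref{two}) as
$2+h^{2}Y^{\phi}(x,z)$. Modulo $h$, the vector $x$ lies in $\W$, has weights at
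most $2$ and has symbol $\alpha_1^{2}$. So it is congruent to $4\beta\omega$ plus
a multiple of ${\bf 1}$.

\begin{thm}\label{tvir}
Every $\phi$-coordinated $V_{q,t}(\mathfrak{sl}_2)$-module is a restricted module
for the deformed Virasoro algebra, with $X(z)=Y^{\phi}(x,z)$. Conversely, every
restricted module for the deformed Virasoro algebra arises in this way from a
unique $\phi$-coordinated module structure.
\end{thm}

\begin{proof}
By Corollary \ref{cmain}, a $\phi$-coordinated module structure on $M$ is the same
as a Virasoro field $L$ of central charge $c$. By Theorem \ref{tzhu}, the field
attached to $x$ is given by a universal formula
$$F(L)=\sum_{k\ge0}h^{k}F_k(L),\qquad F_0(L)=4\beta z^{2}L(z)+\mbox{constant},$$
where $F_k(L)$ is a combination of iterated normally ordered products of the
$z^{n+2}\partial_z^{n}L(z)$. We fix such expressions. They make sense for an
arbitrary field $L$, and $L\mapsto F(L)$ is a bijection of the set of fields on
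$M$, by successive approximation.

Substitute $T=2+h^{2}F(L)$ in the difference of the two sides of (\ref{qvir}). We
have $f(y)=1-2\beta h^{2}\sum_{n\ge1}ny^{n}+O(h^{4})$, and the right side is
$-8\beta h^{2}\sum_{n\in\Z}n(w/z)^{n}+O(h^{4})$. So the result has the form
$h^{4}\sum_{k\ge0}h^{k}E_k(L)$, where the expressions $E_k$ do not involve $h$.
Moreover, $E_0(L)$ is $16\beta^{2}[z^{2}L(z),w^{2}L(w)]$ plus terms of degree at
most $1$ in $L$.

Suppose that $L$ is a Virasoro field of central charge $c$ on a vector space. Each
coefficient of $E_k(L)$ can be reordered into a universal, possibly infinite,
combination of PBW monomials of bounded length, with the positive modes on the
right. This combination vanishes on all Fock modules, hence on generic Verma
modules. If it were nonzero, let $n$ be the least total degree of the positive
modes in its monomials. Then it would be nonzero on level $n$ of a generic Verma
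module, where the contravariant form is nondegenerate. Hence $E_k(L)=0$ for all
$k$, which proves the first assertion. It also shows that the equation $E_0(L)=0$
is exactly the Virasoro relation.

Now let $X$ be given, and let $L$ be the unique field with $F(L)=X$. Then
$\sum_kh^{k}E_k(L)=0$. If $L$ is a Virasoro field on $M/h^{n}M$, then every
$E_k(L)$ vanishes modulo $h^{n}$, and so $E_0(L)$ vanishes modulo $h^{n+1}$.
Starting from $n=0$, we conclude that $L$ is a Virasoro field on $M$.
\end{proof}

Each of the fields $X$ and $L$ is an $h$-adic limit of expressions in the other,
so they have the same intertwiners. Hence Theorem \ref{tvir} yields:

\begin{cor}
For every $\beta\in\C^{\times}$, the category of restricted modules for the
deformed Virasoro algebra with $q=e^{h}$ and $t=e^{\beta h}$ is isomorphic to the
category of restricted Virasoro modules over $\C[[h]]$ of central charge
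$13-6(\beta+\beta^{-1})$.
\end{cor}

\begin{thebibliography}{SKAO}

\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig and A. Linshaw, $W$-algebras as coset
vertex algebras, {\em Invent. Math.} {\bf 218} (2019), 145--195.

\bibitem[As]{As} H. Assakaf, Fundamental fields in the deformed $W$-algebras,
arXiv:2604.09471.

\bibitem[AKOS]{AKOS} H. Awata, H. Kubo, S. Odake and J. Shiraishi, Quantum
$\W_N$ algebras and Macdonald polynomials, {\em Commun. Math. Phys.} {\bf 179}
(1996), 401--416.

\bibitem[BP]{BP} P. Bouwknegt and K. Pilch, On deformed $\W$-algebras and quantum
affine algebras, {\em Adv. Theor. Math. Phys.} {\bf 2} (1998), 357--397.

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg and H. Nakajima, {\em Instanton
moduli spaces and $\W$-algebras}, Ast\'erisque {\bf 385}, 2016.

\bibitem[D]{D} V. Drinfeld, On almost cocommutative Hopf algebras,
{\em Leningrad Math. J.} {\bf 1} (1990), 321--342.

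\bibitem[EK]{EK} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, V,
{\em Selecta Math.} {\bf 6} (2000), 105--130.

\bibitem[FF1]{FF1} B. Feigin and E. Frenkel, Affine Kac--Moody algebras at the
critical level and Gelfand--Dikii algebras, {\em Int. J. Mod. Phys. A} {\bf 7},
Suppl. 1A (1992), 197--215.

\bibitem[FF2]{FF2} B. Feigin and E. Frenkel, Quantum $\W$-algebras and elliptic
algebras, {\em Commun. Math. Phys.} {\bf 178} (1996), 653--678.

\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, {\em Vertex Algebras and Algebraic
Curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FR1]{FR1} E. Frenkel and N. Reshetikhin, Towards deformed chiral
algebras, arXiv:q-alg/9706023.

\bibitem[FR2]{FR2} E. Frenkel and N. Reshetikhin, Deformations of $\W$-algebras
associated to simple Lie algebras, {\em Commun. Math. Phys.} {\bf 197} (1998),
1--32.

\bibitem[GTL]{GTL} S. Gautam and V. Toledano Laredo, Yangians and quantum loop
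algebras, {\em Selecta Math.} {\bf 19} (2013), 271--336.

\bibitem[Ge]{Ge} E. Getzler, A Darboux theorem for Hamiltonian operators in the
formal calculus of variations, {\em Duke Math. J.} {\bf 111} (2002), 535--560.

\bibitem[HY]{HY} B.-Y. Hou and W.-L. Yang, An $\hbar$-deformation of the $W_N$
algebra and its vertex operators, {\em J. Phys. A} {\bf 30} (1997), 6131--6145.

\bibitem[JKLT]{JKLT} N. Jing, F. Kong, H. Li and S. Tan, Twisted quantum affine
algebras and equivariant $\phi$-coordinated modules for quantum vertex algebras,
arXiv:2212.01895.

\bibitem[KP]{KP} T. Kimura and V. Pestun, Quiver W-algebras,
{\em Lett. Math. Phys.} {\bf 108} (2018), 1351--1381.

\bibitem[K]{K} F. Kong, Quantum affine vertex algebras associated to untwisted
quantum affinization algebras, arXiv:2212.04888.

\bibitem[L1]{L1} H. Li, $\hbar$-adic quantum vertex algebras and their modules,
{\em Commun. Math. Phys.} {\bf 296} (2010), 475--523.

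\bibitem[L2]{L2} H. Li, $\phi$-coordinated quasi-modules for quantum vertex
algebras, {\em Commun. Math. Phys.} {\bf 308} (2011), 703--741.

\bibitem[L3]{L3} H. Li, Vertex $F$-algebras and their $\phi$-coordinated modules,
{\em J. Pure Appl. Algebra} {\bf 215} (2011), 1645--1662.

\bibitem[L4]{L4} H. Li, Associating quantum vertex algebras to certain deformed
Heisenberg Lie algebras, arXiv:1106.3241.

\bibitem[L5]{L5} H. Li, $G$-covariant $\phi$-coordinated quasi modules for
quantum vertex algebras, arXiv:1212.5102.

\bibitem[LTW]{LTW} H. Li, S. Tan and Q. Wang, Certain Clifford-like algebra and
quantum vertex algebras, arXiv preprint, May 2015.

\bibitem[Se]{Se} A. Sevostyanov, Drinfeld--Sokolov reduction for quantum groups
and deformations of W-algebras, arXiv:math/0107215.

\bibitem[SKAO]{SKAO} J. Shiraishi, H. Kubo, H. Awata and S. Odake, A quantum
deformation of the Virasoro algebra and the Macdonald symmetric functions,
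{\em Lett. Math. Phys.} {\bf 38} (1996), 33--51.

\bibitem[T]{T} A. Tsymbaliuk, The affine Yangian of $\mathfrak{gl}_1$ revisited,
{\em Adv. Math.} {\bf 304} (2017), 583--645.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator
algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
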